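\documentclass{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Zak}{\mathcal{Z}}
\newcommand{\steta}{{\boldsymbol{\eta}}}
\newcommand{\stH}{{\boldsymbol{H}}}
\newcommand{\stf}{{\boldsymbol{f}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\StOPW}{StOPW}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
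\DeclareMathOperator{\WF}{WF}

\begin{document}
\title{A sharp sampling theorem for stochastic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the compact sets $U\subset\R^4$ for which every spreading function autocorrelation supported near $U$ can be stably recovered from the autocorrelation of the response to one deterministic test signal. The criterion is $\rho(U)<1$, where $\rho$ is a generalization of area. If any test signal succeeds, then so does almost every periodically weighted delta train on every sufficiently fine grid. In particular, volume less than one suffices whenever all slices of $U$ have area less than $1/2$, and both constants are optimal. We also answer two questions of Pfander and Zheltov, on non-periodic test signals and on homologous patterns.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

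A mobile radio link, a radar target or an acoustic channel returns a superposition of delayed and Doppler shifted copies of its input. With $z=(t,\nu)$ and $\pi(z)f(x)=e^{2\pi i\nu x}f(x-t)$, such a system is described by the operator
\[
H_\eta f=\int_{\R^2}\eta(z)\,\pi(z)f\dd z ,
\]
and $\eta$ is called its \emph{spreading function}. In a random medium the spreading function is a zero-mean random process $\steta$, and the object of interest is its \emph{autocorrelation}
\[
R_\steta(z,z')=\E\{\steta(z)\overline{\steta(z')}\}.
\]
Suppose that $R_\steta$ is known to be supported in $U\subset\R^2\times\R^2$. We ask for which $U$ there is a deterministic test signal $g$ such that $R_\steta$ can be recovered from the autocorrelation of the response $H_\steta g$. Throughout, $\mu$ is Lebesgue measure on $\R^2$ or $\R^4$.

\subsection{Earlier work on operator sampling}

For deterministic operators the answer depends on one number. A compact support of area less than one allows stable identification, and an open support of area greater than one does not. This criterion goes back to Kailath \cite{Kailath} and Bello \cite{Bello}. It was proved by Kozek and Pfander \cite{KP} for rectangles and by Pfander and Walnut \cite{PW} in general.

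The stochastic theory is due to Pfander and Zheltov. The main theorem of \cite{PZ} recovers $R_\steta$ from the response to a periodically weighted delta train, provided that $U$ is covered by boxes forming a \emph{permissible pattern}. This hypothesis says that a certain submatrix of the tensor square of a Gabor matrix is injective. It is verified there for tensor squares, for patterns of period two, and for diagonal patterns, which describe wide-sense stationary channels with uncorrelated scattering (WSSUS); see also \cite{PZ-est}. Further families were given by Lee, Kaplan and Pohl \cite{LKP}.

On the negative side, \cite{PZ} exhibits two families of defective patterns that include sets of volume less than one. Working in modulation space norms, the companion paper \cite{PZ-id} shows that no test signal overcomes these two defects, and that volume at most one is necessary. A survey is given in \cite{WPK}.

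These results do not say which sets have a permissible cover, nor whether other test signals can do better than periodic delta trains. The second question is raised in \cite[Section~3.2]{PZ}. In \cite[Section~3.3]{PZ} it is also asked whether permissibility is unaffected by relabeling the boxes.

\subsection{Overview of the results}

We attach to each compact support set $U$ a number $\rho(U)$, its \emph{stochastic spread} (Definition~\ref{def:rho}). Its definition involves no time-frequency analysis, it is invariant under area preserving homeomorphisms of the plane, and $\rho(S\times S)=\mu(S)$. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:sampling}, states that $\rho(U)<1$ if and only if all sufficiently fine grid covers of $U$ are permissible, and if and only if some tempered distribution gives stable identification on a neighborhood of $U$. Stability is essential here: without it, one explicit non-periodic delta train gives uniqueness on any prescribed bounded set (Proposition~\ref{prop:unstable}).

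In Section~\ref{sec:patterns} we evaluate $\rho$. Define the \emph{height} of $U$ by
\[
h(U)=\sup_z\mu(U_z),\qquad U_z=\{z':(z,z')\in U\}.
\]
Theorem~\ref{thm:height} gives
\[
\max\bigl\{\sqrt{\mu(U)},\,h(U)\bigr\}\le\rho(U)\le\max\bigl\{\sqrt{\mu(U)},\,2h(U)\bigr\}.
\]
Thus for sets of height less than $1/2$, whatever their shape, the permissibility hypothesis of \cite{PZ} reduces to $\mu(U)<1$. Theorem~\ref{thm:clusters} computes $\rho$ for mutually uncorrelated clusters of scatterers and shows that $1/2$ is optimal. Table~\ref{tab} lists the resulting criteria. Finally, Theorem~\ref{thm:homology} answers the relabeling question in the negative for every period $L\ge8$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Support of $R_\steta$ & Criterion & Source\\
\midrule
$S\times S$ & $\mu(S)<1$ & \cite{PW,PZ}\\
bounded part of the diagonal & none & \cite{PZ}\\
$\bigcup_i S_i\times S_i$, areas $\alpha_1\ge\alpha_2\ge\cdots$ & $\alpha_1+\alpha_2<1$, $\sum\alpha_i^2<1$ & Theorem~\ref{thm:clusters}\\
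any $U$ with $h(U)<1/2$ & $\mu(U)<1$ & Theorem~\ref{thm:height}\\
any $U$ & $\rho(U)<1$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\medskip
\caption{Criteria for stable identification near a compact set.}\label{tab}
\end{table}

Independence of tensor products of \emph{unstructured} vectors is studied in coding and rigidity theory \cite{BDGGL}. Closest to our method is the work of Brakensiek, Chen, Dhar and Zhang \cite{BCDZ}, who treat it through subspace design inequalities and replace the two factors by folded Reed--Solomon codes. Inequalities of this type also govern Brascamp--Lieb constants \cite{BCCT}. Our main step is to show that Gabor systems, which have only one window to vary, can serve as the factors. Sketching of sparse matrices with unknown, evenly spread support is treated in \cite{DSBN}, with a logarithmic loss. Other borrowed ideas are credited where they are used.

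\subsection{Finite Gabor systems and patterns}

Let $L\in\N$, not necessarily prime, and $\omega=e^{2\pi i/L}$. On $\C^L$, with indices modulo $L$, put
\[
(Tc)_x=c_{x-1},\qquad (Mc)_x=\omega^xc_x,\qquad \pi_L(k,n)=M^nT^k .
\]
Then $\pi_L(\lambda)\pi_L(\lambda')$ is a unimodular multiple of $\pi_L(\lambda+\lambda')$.

As in \cite{PZ}, a set of pairs is \emph{spd} if together with $(x,x')$ it contains $(x',x)$, $(x,x)$ and $(x',x')$. A \emph{pattern} is a finite spd set $\Lambda$. We write
\[
I=\{\lambda:(\lambda,\lambda)\in\Lambda\},\qquad \Gamma_\lambda=\{\lambda':(\lambda,\lambda')\in\Lambda\}.
\]
Vectors $v_\lambda\in\C^d$, $\lambda\in I$, \emph{resolve} $\Lambda$ if the matrices $v_\lambda v_{\lambda'}^*$, $(\lambda,\lambda')\in\Lambda$, are linearly independent. Let $d(\Lambda)$ be the least $d$ for which such vectors exist. Clearly
\begin{equation}\label{eq:trivial}
d(\Lambda)^2\ge|\Lambda|,\qquad d(\Lambda)\ge\max_\lambda|\Gamma_\lambda| .
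\end{equation}
A pattern $\Lambda\subset\Z^2\times\Z^2$ is \emph{$L$-permissible} if the vectors $\pi_L(\lambda)c$ resolve it for some $c\in\C^L$; we then say that $c$ resolves $\Lambda$. Its \emph{$m$-th refinement} is
\[
\Lambda^{(m)}=\{(\kappa,\kappa'):(\fl{\kappa/m},\fl{\kappa'/m})\in\Lambda\},
\]
with integer parts taken coordinatewise.

\begin{lemma}\label{lem:basic}
\textup{(a)} If for some $c,c'\in\C^L$ the matrices $\pi_L(\lambda)c\,(\pi_L(\lambda')c')^*$, $(\lambda,\lambda')\in\Lambda$, are independent, then almost every $c\in\C^L$ resolves $\Lambda$.

\textup{(b)} If $f$ is at most $k$-to-one and $f\times f$ maps the pattern $\Lambda'$ into $\Lambda$, then $d(\Lambda')\le k\,d(\Lambda)$.
\end{lemma}

\begin{proof}
(a) Some maximal minor is a nonzero polynomial $P(c,\overline{c'})$. Then $P(c,\overline c)$ is a nonzero polynomial in the real and imaginary parts of $c$.

(b) Let $(v_\lambda)$ resolve $\Lambda$. Choose standard basis vectors $e_\kappa\in\C^k$ that are distinct along each fiber of $f$. Then the vectors $v_{f(\kappa)}\otimes e_\kappa$ resolve $\Lambda'$.
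\end{proof}

\section{Operator sampling}\label{sec:sampling}

\subsection{Deterministic operators with several outputs}

For a tempered distribution $g$ and compactly supported $\eta\in L^2(\R^2)$, write $\Phi_g\eta=H_\eta g$, where the integral is taken weakly. A \emph{grid} is a pair $a,b>0$ with $L=1/(ab)\in\N$. Its cells are the closed rectangles
\[
Q_{(k,n)}=[ak,a(k+1)]\times[bn,b(n+1)],\qquad (k,n)\in\Z^2 ,
\]
and its delta trains are $\Delta_c=\sum_{j\in\Z}c_j\delta_{aj}$ with $c\in\C^L$. The grid $a=b=1/N$ is said to have \emph{level} $N$.

We recall the Zak transform computation of \cite{PW,PZ}. For $g=\Delta_c$, $0\le t\le a$ and $j\in\Z$,
\begin{equation}\label{eq:response}
\Phi_g\eta(t+aj)=\sum_kc_{j-k}\int\eta(t+ak,\gamma)\,e^{2\pi i\gamma(t+aj)}\dd\gamma .
\end{equation}
For $(t,\nu)\in Q_0$ put $\eta_{(k,n)}(t,\nu)=e^{2\pi i(\nu+bn)t}\eta(t+ak,\nu+bn)$. The substitution $\gamma=\nu+bn$ turns the right side of \eqref{eq:response} into
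\[
\int_0^be^{2\pi i\nu aj}\sum_\lambda(\pi_L(\lambda)c)_j\,\eta_\lambda(t,\nu)\dd\nu .
\]
The map $\Zak f(t,\nu)_p=b^{-1/2}\sum_{j\equiv p\,(L)}f(t+aj)e^{-2\pi i\nu aj}$ is unitary from $L^2(\R)$ onto $L^2(Q_0;\C^L)$, and Fourier inversion gives
\begin{equation}\label{eq:zak}
\Zak\Phi_g\eta(x)=b^{1/2}\sum_\lambda\eta_\lambda(x)\,\pi_L(\lambda)c,\qquad x\in Q_0 .
\end{equation}

Now let $W$ be a finite-dimensional complex vector space and let $Y_\lambda\subset W$, $\lambda\in\Z^2$, be subspaces, all but finitely many zero. Consider $W$-valued spreading functions with values in $Y_\lambda$ almost everywhere on $Q_\lambda$. This is a channel with several outputs and linear side constraints; compare \cite{LPPZ}. By \eqref{eq:zak}, $\Phi_g\otimes\Id$ is injective on these functions if and only if
\begin{equation}\label{eq:fiber}
\bigoplus_\lambda Y_\lambda\to\C^L\otimes W,\qquad(y_\lambda)\mapsto\sum_\lambda\pi_L(\lambda)c\otimes y_\lambda
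\end{equation}
is injective. In that case we call the family $(Y_\lambda)$ \emph{$L$-permissible}. A delta train of level $N$ is also one of level $Nm$, after inserting zero weights. Hence
\begin{equation}\label{eq:refine}
(Y_\lambda)\text{ is $N^2$-permissible}\ \Longrightarrow\ (Y_{\fl{\kappa/m}})_{\kappa\in\Z^2}\text{ is $(Nm)^2$-permissible.}
\end{equation}

If \eqref{eq:fiber} is injective, then $\sum_\lambda\dim(Y_\lambda\cap Z)\le L\dim Z$ for every subspace $Z\subset W$. We shall prove a converse after refinement. The next lemma plays the role that folded Wronskians have in \cite{GK}. For a finitely supported sequence $y\colon\Z^2\to W$, define
\[
K_y\colon\C^L\to\C^L\otimes W,\qquad K_yc=\sum_\kappa\pi_L(\kappa)c\otimes y_\kappa .
\]
Time-frequency shifts act on the first factor of $\C^L\otimes W$.

\begin{lemma}\label{lem:range}
Let $y$ be supported in a square of integer side length $D<L$, and let its values span $W$, where $\dim W=e\ge1$. Then
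\[
\mathcal R=\sum_{\sigma\in\{0,\dots,e-1\}^2}\pi_L(\sigma)K_y\C^L
\]
has codimension at most $e(e+1)D$ in $\C^L\otimes W$.
\end{lemma}

\begin{proof}
Order the points $(k,n)\in\Z^2$ lexicographically, comparing $k$ first. By Gaussian elimination there are coordinates on $W$ in which the components $y^{(1)},\dots,y^{(e)}$ have distinct least support points $\kappa_1,\dots,\kappa_e$, and $y^{(i)}_{\kappa_i}=1$.

Since $D<L$, the map $(k,n)\mapsto(\omega^k,\omega^{-n})$ separates the $\kappa_i$. So there are functions $p_j(k,n)$, polynomials of degree less than $e$ in $(\omega^k,\omega^{-n})$, with $p_j(\kappa_i)=\delta_{ij}$. Conjugation by $M$ multiplies $\pi_L(k,n)$ by $\omega^k$, and conjugation by $T$ multiplies it by $\omega^{-n}$. Therefore $K_{p_jy}$ is a linear combination of the maps $\pi_L(\sigma)K_y\pi_L(\sigma)^{-1}$ with $\sigma\in\{0,\dots,e-1\}^2$. It follows that $\mathcal R$ contains the range of the $e\times e$ block matrix
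\[
F_{ij}=\sum_\kappa p_j(\kappa)\,y^{(i)}_\kappa\,\pi_L(\kappa).
\]

Multiply the $i$-th block row on the left by $\pi_L(\kappa_i)^{-1}$. The resulting operator acts on $u\colon\Z/L\Z\to\C^e$ by
\[
u\mapsto\Bigl(x\mapsto\sum_{k=0}^Df_k(\omega^x)\,u(x-k)\Bigr).
\]
Here the $f_k$ are matrices of Laurent polynomials, and $f_0$ is a matrix of polynomials of degree at most $D$ with $f_0(0)=\Id$. Thus $f_0(\omega^x)$ is singular for at most $eD$ residues $x$. An element of the kernel that vanishes at these residues and at $x=0,\dots,D-1$ vanishes everywhere, by induction on $x$. So the square matrix $F$ has corank at most $e(eD+D)$.
\end{proof}

\begin{theorem}\label{thm:key}
Suppose that $\sum_\lambda\dim(Y_\lambda\cap Z)<N^2\dim Z$ for every nonzero subspace $Z\subset W$. Then $(Y_{\fl{\kappa/m}})_\kappa$ is $(Nm)^2$-permissible for all large $m$.
\end{theorem}

\begin{proof}
We differentiate a kernel vector with respect to the window, a device familiar from spaces of matrices of bounded rank \cite{Flanders}.

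Let $w=\dim W$, $L=(Nm)^2$ and $G_cy=K_yc$. Implied constants depend only on $N$, $W$ and $(Y_\lambda)$. For $0\le r\le w^2$, let $\cE_r$ be the space of sequences $y$ with
\[
y_\kappa\in Y^r_\kappa:=\sum_{|\kappa'-\kappa|_\infty\le r}Y_{\fl{\kappa'/m}} .
\]
We must find $c$ for which $G_c$ is injective on $\cE_0$. All these sequences are supported in a fixed square of side $D=O(m)$, and $D<L$ for large $m$. Moreover, for $r+w\le w^2$,
\begin{equation}\label{eq:shift}
\pi_L(\sigma)G_c\cE_r\subset G_c\cE_{r+w}\qquad\text{whenever }|\sigma|_\infty\le w .
\end{equation}

Put $\theta=(w+1)D+w^3=O(m)$. Call a subspace $Z\subset W$ \emph{filled} if, with $r=w\dim Z$, there is a nonempty, locally closed complex submanifold $C\subset\C^L$ of codimension at most $r$ such that
\begin{equation}\label{eq:filled}
\dim\bigl(G_c\cE_r\cap(\C^L\otimes Z)\bigr)\ge(L-\theta)\dim Z\qquad\text{for all }c\in C .
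\end{equation}
The zero subspace is filled. Fix a filled $Z$ of largest dimension, with its $r$ and $C$.

\smallskip
\emph{Claim. For some $c\in C$, every $y\in\cE_r$ with $G_cy\in\C^L\otimes Z$ is $Z$-valued.}

Suppose not. Then, modulo $\C^L\otimes Z$, the map $G_c$ has a kernel on a fixed complement of the $Z$-valued sequences in $\cE_r$, for every $c\in C$. Shrink $C$ to a small open subset on which the rank of this map is constant. We obtain a holomorphic function $c\mapsto y(c)\in\cE_r$ such that $y(c)$ is never $Z$-valued and
\begin{equation}\label{eq:kernel}
G_c\,y(c)\in\C^L\otimes Z .
\end{equation}
Let $Z'(c)$ be the span of $Z$ and the values of $y(c)$. After shrinking $C$ again, $e=\dim Z'(c)/Z\ge1$ is constant, and $c\mapsto Z'(c)/Z$ is a holomorphic map of constant rank into a Grassmannian of dimension at most $ew$. Let $C'$ be a nonempty fiber, on which $Z'(c)=Z'$. It is a submanifold of $\C^L$ of codimension at most $r+ew=w\dim Z'$.

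Fix $c\in C'$, let $y=y(c)$, and let $\mathcal T$ be the tangent space of $C$ at $c$. Differentiating \eqref{eq:kernel} gives $K_y\mathcal T\subset G_c\cE_r+\C^L\otimes Z$. By \eqref{eq:shift},
\[
\sum_{\sigma\in\{0,\dots,e-1\}^2}\pi_L(\sigma)K_y\mathcal T\subset G_c\cE_{r+w}+\C^L\otimes Z .
\]
Apply Lemma~\ref{lem:range} to $y$ modulo $Z$. Since $\mathcal T$ has codimension at most $w^2$, the image of the left side in $\C^L\otimes(Z'/Z)$ has dimension at least
\[
eL-e(e+1)D-e^2w^2\ge e(L-\theta).
\]
So the projection of $G_c\cE_{r+w}\cap(\C^L\otimes Z')$ to $\C^L\otimes(Z'/Z)$ has rank at least $e(L-\theta)$, and its kernel contains the space in \eqref{eq:filled}. As $r+w\le w\dim Z'$, the subspace $Z'$ is filled. This contradicts maximality and proves the claim.

\smallskip
For $c$ as in the claim, the left side of \eqref{eq:filled} is at most $\sum_\kappa\dim(Y^r_\kappa\cap Z)$. We have $Y^r_\kappa=Y_{\fl{\kappa/m}}$ for all but $O(m)$ indices $\kappa$. If $Z\ne0$, the hypothesis therefore gives
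\[
(L-\theta)\dim Z\le m^2(N^2\dim Z-1)+O(m)=L\dim Z-m^2+O(m),
\]
which is false for large $m$. Hence $Z=0$ and $r=0$, and the claim is the required injectivity.
\end{proof}

\subsection{Stochastic Paley--Wiener classes and their spread}

For compact $U\subset\R^4$, let $\StOPW(U)$ consist of the operators $\stH=H_\steta$ for which $\steta$ is a zero-mean random element of $L^2(\R^2)$ with $\E\|\steta\|_2^2<\infty$ and $\supp R_\steta\subset U$. We identify square integrable kernels with Hilbert--Schmidt operators and write $\|\cdot\|_2$ for their norm.

\begin{definition}\label{def:stable}
A tempered distribution $g$ \emph{stably identifies} $\StOPW(U)$ if all the autocorrelations $R_{\stH g}$ lie in $L^2(\R^2)$ and there are $A,B>0$ with
\[
A\|R_\steta-R_{\steta'}\|_2\le\|R_{\stH g}-R_{\stH'g}\|_2\le B\|R_\steta-R_{\steta'}\|_2
\]
for all $\stH=H_\steta$ and $\stH'=H_{\steta'}$ in $\StOPW(U)$.
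\end{definition}

\begin{definition}\label{def:rho}
Let $U\subset\R^2\times\R^2$ be a compact spd set. Its \emph{rectification} on the grid $(a,b)$ is the pattern
\[
\Lambda_{a,b}(U)=\{(\lambda,\lambda'):(Q_\lambda\times Q_{\lambda'})\cap U\ne\varnothing\},
\]
written $\Lambda_N(U)$ for the grid of level $N$. The \emph{stochastic spread} of $U$ is
\[
\rho(U)=\inf_{N\in\N}\frac{d(\Lambda_N(U))}{N^2}.
\]
\end{definition}

Since the cells are closed, the boxes of a rectification cover a neighborhood of $U$. Note also that $\Lambda_{Nm}(U)\subset\Lambda_N(U)^{(m)}$.

\begin{lemma}\label{lem:invariance}
The infimum defining $\rho(U)$ is a limit. If a homeomorphism $\varphi$ of $\R^2$ multiplies all areas by $s$, then $\rho((\varphi\times\varphi)U)=s\rho(U)$. In particular $\rho(sU)=s^2\rho(U)$ for $s>0$.
\end{lemma}

\begin{proof}
Put $V=(\varphi\times\varphi)U$ and fix the grid of level $N$. For $n\in\N$ and $\kappa\in\Z^2$, choose $f(\kappa)$ with $\varphi^{-1}(\kappa/n)\in Q_{f(\kappa)}$. The boxes that miss $U$ form a closed set, so $f\times f$ maps $\Lambda_n(V)$ into $\Lambda_N(U)$ for large $n$. Each of the finitely many compact sets $\varphi(Q_\lambda)$ involved contains at most $n^2(sN^{-2}+o(1))$ points of $n^{-1}\Z^2$. By Lemma~\ref{lem:basic}(b),
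\[
\limsup_{n\to\infty}n^{-2}d(\Lambda_n(V))\le sN^{-2}d(\Lambda_N(U)).
\]
Take the infimum over $N$, and apply the result to the identity, to $\varphi$ and to $\varphi^{-1}$.
\end{proof}

\subsection{Sampling with periodic delta trains}

Call vectors $w_\lambda\in\C^d$, $\lambda\in I$, \emph{balanced} for a pattern $\Lambda$ if each family $(w_{\lambda'})_{\lambda'\in\Gamma_\lambda}$ is independent and the spans $Y_\lambda$ of these families satisfy
\begin{equation}\label{eq:balanced}
\sum_{\lambda\in I}\dim(Y_\lambda\cap Z)\le d\dim Z\qquad\text{for all subspaces }Z\subset\C^d .
\end{equation}
If $(v_\lambda)$ resolves $\Lambda$, then $(\overline{v_\lambda})$ is balanced, because the spaces $v_\lambda\otimes(Y_\lambda\cap Z)$ form a direct sum inside $\C^d\otimes Z$.

\begin{proposition}\label{prop:transfer}
If a pattern $\Lambda\subset\Z^2\times\Z^2$ has balanced vectors in $\C^d$ with $d<N^2$, then $\Lambda^{(m)}$ is $(Nm)^2$-permissible for some $m$.
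\end{proposition}

\begin{proof}
Theorem~\ref{thm:key} and \eqref{eq:balanced} give $m_1$, $L_1=(Nm_1)^2$ and $c_1\in\C^{L_1}$ such that the vectors
\[
\pi_{L_1}(\kappa)c_1\otimes w_{\lambda'},\qquad(\fl{\kappa/m_1},\lambda')\in\Lambda,
\]
are independent. So for each $\lambda'$ the vectors $\pi_{L_1}(\kappa)c_1$ with $\fl{\kappa/m_1}\in\Gamma_{\lambda'}$ form a basis of their span $X_{\lambda'}$, and the sum of the spaces $X_{\lambda'}\otimes w_{\lambda'}$ is direct. Counting dimensions in $Z\otimes\C^d$ gives
\[
\sum_{\lambda'}\dim(X_{\lambda'}\cap Z)\le d\dim Z\qquad\text{for all subspaces }Z\subset\C^{L_1}.
\]
We may thus apply Theorem~\ref{thm:key} again, now to the conjugate spaces $\overline{X_{\lambda'}}$. It yields a multiple $m$ of $m_1$, $L=(Nm)^2$ and $c'\in\C^L$ such that the vectors
\[
\pi_{L_1}(\kappa)c_1\otimes\overline{\pi_L(\kappa')c'},\qquad(\fl{\kappa/m_1},\fl{\kappa'/m})\in\Lambda,
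\]
are independent. Use \eqref{eq:refine} to pass from level $Nm_1$ to level $Nm$ in the first factor. This gives $c\in\C^L$ for which the vectors $\pi_L(\kappa)c\otimes\overline{\pi_L(\kappa')c'}$, $(\kappa,\kappa')\in\Lambda^{(m)}$, are independent. Lemma~\ref{lem:basic}(a) finishes the proof.
\end{proof}

This argument produces special composite periods. To reach every fine grid, including those with prime period, we cut off a good delta train and repeat it. The next lemma shows that no information is lost at the cuts.

We use two facts about the analytic wave front set $\WF_A$. First, if the Fourier transform of a tempered distribution $F$ vanishes on a translate of an open convex cone $\mathcal C$, then $\WF_A(F)$ contains no direction in $\mathcal C$ \cite[Lemma~8.4.17]{Hor}. Second, if a nonzero linear form $\xi$ attains its maximum over $\supp\phi$ at $x$, then $(x,\xi)\in\WF_A(\phi)$ \cite[Theorem~8.5.6]{Hor}.

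\begin{lemma}\label{lem:quadrant}
Let $c\in\C^{N^2}$ resolve $\Lambda_N(U)$ and let $t,t'\in\R$. For $k,k'\in\Z$ let $\phi_{k,k'}$ be a distribution on $\R^2$ with
\begin{equation}\label{eq:spectrum}
\supp\phi_{k,k'}\subset\{(\nu,\nu'):(t+k/N,\nu,t'+k'/N,\nu')\in U\},
\end{equation}
and put $u_{k,k'}(s,s')=\phi_{k,k'}\bigl(e^{2\pi i(\nu s-\nu's')/N}\bigr)$. If
\[
y(j,j')=\sum_{k,k'}c_{j-k}\overline{c_{j'-k'}}\,u_{k,k'}(j,j')
\]
vanishes on a product of two half-lines in $\Z^2$, then every $\phi_{k,k'}$ is zero.
\end{lemma}

\begin{proof}
Let $L=N^2$ and consider the matrix-valued distribution
\[
F(\nu,\nu')=\sum_{k,n,k',n'}\phi_{k,k'}\Bigl(\nu+\frac nN,\nu'+\frac{n'}N\Bigr)\,\pi_L(k,n)c\,(\pi_L(k',n')c)^* .
\]
By Poisson summation,
\[
F_{p,p'}(\nu,\nu')=N^2\sum_{j\equiv p,\ j'\equiv p'\ (L)}y(j,j')\,e^{-2\pi i(\nu j-\nu'j')/N}.
\]
So there is an open quadrant $\mathcal C$ of directions avoided by every $\WF_A(F_{p,p'})$.

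Near a given point $(\nu_0,\nu_0')$, the only terms that contribute to $F$ are those with $(t,\nu_0,t',\nu_0')+N^{-1}(k,n,k',n')\in U$. Their indices lie in a translate of $\Lambda_N(U)$ by some $(\sigma,\sigma')\in\Z^4$. Up to scalars, this translation multiplies the matrices by $\pi_L(\sigma)$ on the left and by $\pi_L(\sigma')^*$ on the right, so they remain independent. Hence near $(\nu_0,\nu_0')$ each $\phi_{k,k'}$ is a linear combination of the entries of $F$, with constant coefficients. Thus $\WF_A(\phi_{k,k'})$ avoids $\mathcal C$ at every point. Since $\phi_{k,k'}$ has compact support, the second fact above shows that this support is empty.
\end{proof}

\begin{proposition}\label{prop:allgrids}
If $\Lambda_N(U)$ is $N^2$-permissible for some $N$, then $\Lambda_{a,b}(U)$ is $1/(ab)$-permissible for every grid with $a$ and $b$ sufficiently small.
\end{proposition}

\begin{proof}
We use Beurling's method of weak limits. Let $c$ resolve $\Lambda_N(U)$, and suppose that the conclusion fails along a sequence of grids with $a,b\to0$. Put $L=1/(ab)$ and $m=\fl{1/(Na)}$, so that $ma\to1/N$ and $L/m\to\infty$. Define $\tilde c\in\C^L$ by $\tilde c_{mj}=c_j$ for $0\le mj<L$, with all other entries zero.

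Since $\tilde c$ does not resolve $\Lambda_{a,b}(U)$, there is a nontrivial linear relation with coefficients $X_{(l,n),(l',n')}$ supported on this pattern. Set
\[
f_{l,l'}(x,x')=\sum_{n,n'}X_{(l,n),(l',n')}\,e^{2\pi i(nx-n'x')/L},\qquad x,x'\in\R .
\]
The relation reads
\begin{equation}\label{eq:relation}
\sum_{l,l'}\tilde c_{x-l}\,\overline{\tilde c_{x'-l'}}\,f_{l,l'}(x,x')=0,\qquad x,x'\in\Z .
\end{equation}
As $U$ is bounded, only indices with $|l|,|l'|\le Km$ occur, where $K$ does not depend on the grid. Normalize so that the maximum of all $|f_{l,l'}|$ is $1$. Say it is attained by $f_{l_0,l_0'}$ at $(x_0,x_0')\in[0,L]^2$. Choose $x_1\in l_0+mN^2\Z$ with $|x_1-x_0|\le mN^2$, choose $x_1'$ likewise, and put
\[
\tilde u_{k,k'}(s,s')=f_{l_0+mk,\,l_0'+mk'}(x_1+ms,\,x_1'+ms').
\]
These functions vanish unless $(k,k')$ lies in a fixed finite set. They are bounded by $1$, and $|\tilde u_{0,0}|$ takes the value $1$ in $[-N^2,N^2]^2$. Each $\tilde u_{k,k'}$ is a combination of exponentials $e^{2\pi i(\nu s-\nu's')/N}$ with $(\nu,\nu')=Nma\,(bn,bn')$, where the point
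\[
\bigl(a(l_0+mk),\,bn,\,a(l_0'+mk'),\,bn'\bigr)
\]
has distance $o(1)$ from $U$.

By Bernstein's inequality and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $al_0\to t$, $al_0'\to t'$ and $\tilde u_{k,k'}\to u_{k,k'}$ locally uniformly. The convergence also holds in the sense of tempered distributions. So the limits come from distributions $\phi_{k,k'}$ satisfying \eqref{eq:spectrum}, and $u_{0,0}\ne0$.

Let $J$ be the set of integers $j$ for which $x=x_1+mj$ satisfies $Km\le x<L-Km$. For such $x$ and $|l|\le Km$, the weight $\tilde c_{x-l}$ equals $c_{j-k}$ if $l=l_0+mk$, and it is zero if $l\not\equiv l_0\pmod m$. Define $J'$ in the same way from $x_1'$. Then \eqref{eq:relation} gives
\[
\sum_{k,k'}c_{j-k}\overline{c_{j'-k'}}\,\tilde u_{k,k'}(j,j')=0,\qquad(j,j')\in J\times J' .
\]
The intervals $J$ and $J'$ stay at bounded distance from $0$, and their lengths tend to infinity. Along a further subsequence, therefore, each point of a fixed product of half-lines eventually lies in $J\times J'$. Lemma~\ref{lem:quadrant} now gives $u_{0,0}=0$, a contradiction.
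\end{proof}

\subsection{Arbitrary test signals and the sampling theorem}

The converse rests on a comparison of dimensions in the manner of Ramanathan and Steger \cite{RS}.

\begin{proposition}\label{prop:necessity}
Let $U$ be a compact spd set. If a tempered distribution stably identifies $\StOPW(U')$ for some compact neighborhood $U'$ of $U$, then $\rho(U)<1$.
\end{proposition}

\begin{proof}
It suffices to prove $\rho(U)\le1$. Indeed, $U'$ is also a neighborhood of $sU$ for some $s>1$, and $\rho(U)=s^{-2}\rho(sU)$.

Choose $N$ so that the boxes of $\Lambda=\Lambda_N(U)$ lie in $U'$. Let $g$ be the test signal and $\Phi=\Phi_g$. Take for $\steta$ a random sign times $\psi\in L^2(Q_\lambda)$, $\lambda\in I$. The upper bound in Definition~\ref{def:stable} then shows that $\Phi$ is bounded from $\bigoplus_{\lambda\in I}L^2(Q_\lambda)$ to $L^2(\R)$.

Let $\mathcal X$ be the span of the kernels $\psi\otimes\overline{\psi'}$ with $\psi\in L^2(Q_\lambda)$, $\psi'\in L^2(Q_{\lambda'})$ and $(\lambda,\lambda')\in\Lambda$. We have
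\[
2(\psi\otimes\overline{\psi'}+\psi'\otimes\overline\psi)=(\psi+\psi')\otimes\overline{(\psi+\psi')}-(\psi-\psi')\otimes\overline{(\psi-\psi')} .
\]
Since $\Lambda$ is spd, every Hermitian element of $\mathcal X$ is thus a difference of two autocorrelations supported in $U'$. Splitting into Hermitian and skew-Hermitian parts, whose squared norms add, we get
\begin{equation}\label{eq:lower}
\|\Phi X\Phi^*\|_2\ge A\|X\|_2,\qquad X\in\mathcal X .
\end{equation}

For $p\in\R^2$ let $e_p(t,\nu)=e^{2\pi i(p_2t-p_1\nu)}$, so that $H_{e_p\psi}=\pi(p)H_\psi\pi(p)^*$. For $\psi\in L^2(Q_\lambda)$ put
\[
f_p(\psi)=\pi(p)^*\Phi(e_p\psi)=H_\psi\pi(p)^*g .
\]
Then $\|f_p(\psi)\|_2\le\|\Phi\|\,\|\psi\|_2$. We claim that $\{f_p(\psi):p\in\R^2\}$ is relatively compact in $L^2(\R)$. By approximation we may assume that $\psi$ is supported in the interior of $Q_\lambda$. For small $z$ we have $\pi(z)H_\psi=H_{\psi^z}$, where $\psi^z\in L^2(Q_\lambda)$ is a modulated translate of $\psi$ that tends to $\psi$ as $z\to0$. Hence $\sup_p\|\pi(z)f_p(\psi)-f_p(\psi)\|_2\to0$. A bounded subset of $L^2(\R)$ on which translations and modulations are equicontinuous is relatively compact \cite{Pego}, so the claim holds.

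The functions $\pi(q)1_{[0,1)}$, $q\in\Z^2$, form an orthonormal basis of $L^2(\R)$, which integer time-frequency shifts permute up to phases. Fix a small $\delta>0$. By compactness there is $r\in\N$ such that every $f_p(N1_{Q_\lambda})$, $\lambda\in I$, lies within $\delta^2$ of the span of the basis elements with $|q|_\infty\le r$. For $n\in\N$ let $P$ be the orthogonal projection onto the span of those with $q\in[-r,Nn+r]^2$.

The $n^2$ functions $Ne_p1_{Q_\lambda}$, $p\in N\{1,\dots,n\}^2$, are orthonormal, and $(\Id-P)\Phi$ maps each to a vector of norm at most $\delta^2$. On their span, $(\Id-P)\Phi$ therefore has at most $\delta^2n^2$ singular values exceeding $\delta$. With $m=\fl{n\sqrt{1-\delta^2}}$, we obtain subspaces $V_\lambda\subset L^2(Q_\lambda)$ of dimension $m^2$ on which $(\Id-P)\Phi$ has norm at most $\delta$. For $X\in\bigoplus_{(\lambda,\lambda')\in\Lambda}V_\lambda\otimes\overline{V_{\lambda'}}$, inequality \eqref{eq:lower} gives
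\[
\|P\Phi X\Phi^*P\|_2\ge\bigl(A-2\delta|I|^{1/2}\|\Phi\|\bigr)\|X\|_2 .
\]
For small $\delta$ the constant is positive. The images under $P\Phi$ of bases of the $V_\lambda$ then resolve $\Lambda^{(m)}$, and hence $\Lambda_{Nm}(U)$. Consequently
\[
\rho(U)\le\frac{(Nn+2r+1)^2}{N^2m^2}.
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{theorem}\label{thm:main}
For a compact spd set $U\subset\R^2\times\R^2$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\rho(U)<1$.
\item[(ii)] There is $\eps>0$ such that $\Lambda_{a,b}(U)$ is $L$-permissible whenever $a,b<\eps$ and $L=1/(ab)\in\N$.
\item[(iii)] $\Lambda_{a,b}(U)$ is $1/(ab)$-permissible for some grid $(a,b)$.
\item[(iv)] Some tempered distribution stably identifies $\StOPW(U')$ for some compact neighborhood $U'$ of $U$.
\end{enumerate}
For each grid as in \textup{(ii)} or \textup{(iii)} and almost every $c\in\C^L$, the delta train $\Delta_c$ is such a test signal. There are then $L\times L$ matrices $D_{\lambda,\lambda'}$, depending only on $c$ and the pattern, such that the response $\stf=\stH\Delta_c$ satisfies
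\begin{equation}\label{eq:reconstruction}
\E\{\steta_\lambda(x)\overline{\steta_{\lambda'}(x')}\}=b^{-1}\tr\Bigl(D_{\lambda,\lambda'}\,\E\{\Zak\stf(x)\,\Zak\stf(x')^*\}\Bigr)
\end{equation}
for $(\lambda,\lambda')\in\Lambda_{a,b}(U)$ and almost all $x,x'\in Q_0$. The left side is $R_\steta$ on $Q_\lambda\times Q_{\lambda'}$, up to a known unimodular factor.
\end{theorem}

\begin{proof}
If (i) holds, then $d(\Lambda_N(U))<N^2$ for some $N$. By Proposition~\ref{prop:transfer}, some $\Lambda_{Nm}(U)$ is $(Nm)^2$-permissible, and Proposition~\ref{prop:allgrids} gives (ii). Trivially (ii) implies (iii), and (iv) implies (i) by Proposition~\ref{prop:necessity}.

The step from (iii) to (iv) is the argument of \cite{PZ}. Let $U'$ be the union of the boxes of $\Lambda=\Lambda_{a,b}(U)$. By Lemma~\ref{lem:basic}(a), almost every $c$ resolves $\Lambda$. For $\stH\in\StOPW(U')$, equation \eqref{eq:zak} gives
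\[
\E\{\Zak\stf(x)\,\Zak\stf(x')^*\}=b\sum_{(\lambda,\lambda')\in\Lambda}\E\{\steta_\lambda(x)\overline{\steta_{\lambda'}(x')}\}\;\pi_L(\lambda)c\,(\pi_L(\lambda')c)^* .
\]
The matrices on the right are independent and do not depend on $x,x'$. A dual system for the trace pairing yields \eqref{eq:reconstruction}. Since $\Zak$ is unitary, both inequalities of Definition~\ref{def:stable} follow by integration.
\end{proof}

Thus non-periodic test signals give no gain for stable recovery near a compact set. If only uniqueness is required, the question of \cite[Section~3.2]{PZ} has the opposite answer, and even the volume restriction disappears.

\begin{proposition}\label{prop:unstable}
Let $U\subset[-K,K]^4$ be compact, $0<a<1/(2K)$, and $g=\sum_{j\in\Z}e^{-j^2}\delta_{aj}$. Then $R_{\stH g}$ determines $R_\steta$ on $\StOPW(U)$.
\end{proposition}

\begin{proof}
Formula \eqref{eq:response} holds for any bounded weights. For $\eta\in L^2([-K,K]^2)$ it reads
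\[
\Phi_g\eta(t+aj)=\sum_ke^{-(j-k)^2}u_k(j),\qquad u_k(j)=\int\eta(t+ak,\gamma)e^{2\pi i\gamma(t+aj)}\dd\gamma ,
\]
with finitely many $k$. By Parseval's identity, $\Phi_g$ is bounded. For almost every $t\in[0,a]$, each series $\sum_ju_k(j)\xi^j$ is an $L^2$ function on $|\xi|=1$ that vanishes on an arc, because $2Ka<1$.

Suppose that $\Phi_g\eta=0$ and $\eta\ne0$. Choose such a $t$ for which all the sums $\Phi_g\eta(t+aj)$ vanish but some $u_k$ does not, and let $k$ be the largest such index. Solving for $u_k(j)$ gives $u_k(j)=O(e^{-2j})$ as $j\to+\infty$. So $\sum_ju_k(j)\xi^j$ is holomorphic on $1<|\xi|<e^2$, and its $L^2$ boundary values vanish on an arc. It is therefore zero, a contradiction.

Hence $\Phi_g$ is injective on $L^2([-K,K]^2)$, and $\Phi_g^*$ has dense range. It follows that $R_{\stH g}=\Phi_gR_\steta\Phi_g^*$ determines $R_\steta$.
\end{proof}

\section{Permissible patterns}\label{sec:patterns}

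\subsection{Volume and height}

By Proposition~\ref{prop:transfer}, upper bounds for $\rho$ follow from the existence of balanced vectors. We obtain these from Shearer's inequality \cite{CGFS}, with transcendence degree in place of entropy.

\begin{lemma}\label{lem:generic}
Let $\Lambda$ be a pattern with $|\Lambda|\le d^2$. It has balanced vectors in $\C^d$ in each of the following cases.
\begin{enumerate}
\item[(a)] $|\Gamma_\lambda|\le d/2$ for all $\lambda\in I$.
\item[(b)] $I$ is the disjoint union of $S$ and $I'$, $\Lambda=(S\times S)\cup\Lambda'$ with $\Lambda'\subset I'\times I'$, $d/2\le|S|<d$, and $|\Gamma_\lambda|\le d-|S|$ for all $\lambda\in I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $w_\lambda\in\C^d$ whose $d|I|$ coordinates are algebraically independent over $\Q$. Any $d$ of these vectors are independent, so only \eqref{eq:balanced} needs proof. Let $Z\subset\C^d$ have dimension $z\ge1$, and put $h_\lambda=|\Gamma_\lambda|$ and $z_\lambda=\dim(Y_\lambda\cap Z)$.

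The entries of the reduced echelon basis of $Z$ generate a field $\mathbb K$ with $\trdeg_\Q\mathbb K\le z(d-z)$. Order $I$, and let $d-\delta_i$ be the transcendence degree of the coordinates of $w_i$ over $\mathbb K(w_j:j<i)$. Then $\delta_i\ge0$, and additivity of transcendence degree gives
\begin{equation}\label{eq:budget}
\sum_{i\in I}\delta_i\le z(d-z).
\end{equation}
It also gives $\trdeg_{\mathbb K}\mathbb K(w_i:i\in\Gamma_\lambda)\ge dh_\lambda-\sum_{i\in\Gamma_\lambda}\delta_i$. Modulo $Z$, the vectors $w_i$, $i\in\Gamma_\lambda$, form a $(d-z)\times h_\lambda$ matrix of rank $h_\lambda-z_\lambda$. The condition of having at most this rank defines a variety over $\mathbb K$ of codimension $z_\lambda(d-z-h_\lambda+z_\lambda)$. Therefore
\begin{equation}\label{eq:cost}
z_\lambda(d-z-h_\lambda+z_\lambda)\le\sum_{i\in\Gamma_\lambda}\delta_i .
\end{equation}

In case (a) put $I'=I$, $\beta=1/2$ and $v=1$. In case (b) put $\alpha=|S|/d$, $\beta=1-\alpha$ and $v=1-\alpha^2$. In both cases $h_\lambda\le\beta d$ on $I'$ and $\sum_{I'}h_\lambda\le vd^2$. Write $\zeta=z/d$ and $s=d^{-2}\sum_{I'}z_\lambda$. By the Cauchy--Schwarz inequality,
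\[
\sum_{I'}z_\lambda(h_\lambda-z_\lambda)\le\beta d\sum_{I'}\Bigl(z_\lambda-\frac{z_\lambda^2}{h_\lambda}\Bigr)\le\beta d^3\Bigl(s-\frac{s^2}v\Bigr).
\]
By symmetry of $\Lambda$, each $i\in I'$ lies in at most $\beta d$ of the sets $\Gamma_\lambda$. Summing \eqref{eq:cost} over $I'$ thus yields
\begin{equation}\label{eq:q}
q(s):=s\Bigl(1-\zeta-\beta+\frac{\beta s}v\Bigr)\le\beta\Theta,\qquad\Theta:=d^{-2}\sum_{i\in I'}\delta_i .
\end{equation}
The function $q$ is strictly convex, $q(0)=0$ and $\Theta\ge0$. So $s\le s_0$ for every $s_0>0$ with $q(s_0)\ge\beta\Theta$.

In case (a), $q(\zeta)=\zeta(1-\zeta)/2\ge\beta\Theta$ by \eqref{eq:budget}. Hence $s\le\zeta$, which is \eqref{eq:balanced}.

In case (b), all $\lambda\in S$ have the same space $Y_\lambda$, of dimension $\alpha d$. For these $\lambda$ write $z_\lambda=\alpha\tau d$, and write $\zeta=\alpha\tau+\beta\sigma$. Then $\sigma,\tau\in[0,1]$, and \eqref{eq:balanced} becomes $s\le s_0:=\beta(\sigma+\alpha\tau)$. Note that $s_0>0$. Subtracting \eqref{eq:cost} for one $\lambda\in S$ from \eqref{eq:budget} gives
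\[
\Theta\le\zeta(1-\zeta)-\alpha\beta\tau(1-\sigma)=\alpha^2\tau(1-\tau)+\alpha\beta\sigma(1-\tau)+\beta^2\sigma(1-\sigma).
\]
On the other hand,
\[
\frac{q(s_0)}\beta=(\sigma+\alpha\tau)\Bigl(\alpha(1-\tau)+\frac{\alpha\beta(\tau-\sigma)}{1+\alpha}\Bigr).
\]
Using $\alpha^2\ge\alpha\beta\ge\beta^2$, we conclude that
\begin{align*}
\frac{q(s_0)}\beta-\Theta
&\ge\alpha^2\sigma(1-\tau)-\beta^2\sigma(1-\sigma)+\frac{\alpha\beta(\sigma+\alpha\tau)(\tau-\sigma)}{1+\alpha}\\
&\ge\alpha\beta(\tau-\sigma)\Bigl(\frac{\sigma+\alpha\tau}{1+\alpha}-\sigma\Bigr)=\frac{\alpha^2\beta(\tau-\sigma)^2}{1+\alpha}\ge0 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:height}
Every compact spd set $U$ satisfies
\[
\max\bigl\{\sqrt{\mu(U)},\,h(U)\bigr\}\le\rho(U)\le\max\bigl\{\sqrt{\mu(U)},\,2h(U)\bigr\}.
\]
In particular, if $h(U)<1/2$, then the conditions of Theorem~\ref{thm:main} hold if and only if $\mu(U)<1$.
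\end{theorem}

\begin{proof}
For $\Lambda=\Lambda_N(U)$ we have $|\Lambda|\ge N^4\mu(U)$, and $|\Gamma_\lambda|\ge N^2\mu(U_z)$ for $z\in Q_\lambda$. So the lower bound follows from \eqref{eq:trivial}.

Under $U\mapsto sU$, each of $\rho$, $\sqrt\mu$ and $h$ is multiplied by $s^2$. It is therefore enough to show that $\mu(U)<1$ and $h(U)<1/2$ imply $\rho(U)\le1$.

Let $U^\eps$ be the closed $\eps$-neighborhood of $U$. As $\eps\to0$ we have $\mu(U^\eps)\to\mu(U)$ and $h(U^\eps)\to h(U)$. To see the latter, let $\eps_j\to0$ and $z_j\to z$. For each $\eps>0$ the slices $(U^{\eps_j})_{z_j}$ eventually lie in $(U^\eps)_z$, and these sets decrease to $U_z$.

For large $N$, it follows that $\Lambda_N(U)$ satisfies case (a) of Lemma~\ref{lem:generic} with $d=N^2-1$. By Proposition~\ref{prop:transfer}, $d(\Lambda_{Nm}(U))\le(Nm)^2$ for some $m$. Thus $\rho(U)\le1$.
\end{proof}

For example, let the scatterers occupy a compact set $S$ of any area, and let scatterers at distance greater than $r$ be uncorrelated. Then $h(U)\le\pi r^2$ and $\mu(U)\le\pi r^2\mu(S)$. A periodic delta train thus identifies the channel as soon as $\pi r^2<\min\{1/2,\,1/\mu(S)\}$. The WSSUS model corresponds to the limit $r\to0$.

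For uncorrelated clusters we can drop the restriction on the height. In this class, excess volume and the two-squares defect found in \cite{PZ} are the only obstructions.

\begin{theorem}\label{thm:clusters}
Let $S_1,\dots,S_r\subset\R^2$, $r\ge2$, be disjoint compact sets with areas $\alpha_1\ge\dots\ge\alpha_r$. Then
\[
\rho\Bigl(\bigcup_iS_i\times S_i\Bigr)=\max\Bigl\{\alpha_1+\alpha_2,\ \Bigl(\sum_i\alpha_i^2\Bigr)^{1/2}\Bigr\}.
\]
\end{theorem}

\begin{proof}
For large $N$ the rectification is $\bigcup_iI_i\times I_i$ with disjoint sets $I_i$, and $|I_i|/N^2\to\alpha_i$. Suppose that vectors in $\C^d$ resolve it. Those indexed by $I_1$ are independent, and so are those indexed by $I_2$. As observed in \cite{PZ}, the two spans cannot share a vector $v\ne0$, since $vv^*$ would have two expansions. Hence $d\ge|I_1|+|I_2|$. Together with \eqref{eq:trivial} and Lemma~\ref{lem:invariance}, this gives the lower bound.

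For the upper bound, by scaling it suffices to show $\rho\le1$ when the maximum is less than $1$. For large $N$ and $d=N^2-1$, we then have $\sum|I_i|^2\le d^2$ and $|I_i|+|I_j|<d$ for $i\ne j$. Case (a) of Lemma~\ref{lem:generic} applies if all $|I_i|\le d/2$, and case (b) applies otherwise. Proposition~\ref{prop:transfer} gives $\rho\le1$.
\end{proof}

Two clusters of area $1/2$ have volume $1/2$, height $1/2$ and $\rho=1$. So neither the factor $2$ nor the bound $1/2$ in Theorem~\ref{thm:height} can be improved.

\subsection{Homologous patterns}

Two patterns with indices in $(\Z/L\Z)^2$ are called \emph{homologous} in \cite{PZ} if a permutation of $(\Z/L\Z)^2$, applied to both indices, maps one onto the other. Numerical experiments reported there suggested that homologous patterns are permissible or defective together.

This is true asymptotically. The number $d(\Lambda)$ ignores the labels, so by Proposition~\ref{prop:transfer} every relabeling of a pattern with $d(\Lambda)<N^2$ has a permissible refinement. For a fixed period it is false. The counterexample rests on Chasles' theorem that a triangle and its polar triangle are in perspective.

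\begin{theorem}\label{thm:homology}
For every $L\ge8$ there are two homologous patterns of which exactly one is $L$-permissible.
\end{theorem}

\begin{proof}
For almost every $c$, any $L$ of the $L^2$ vectors $g_\lambda=\pi_L(\lambda)c$ are independent. This is due to \cite{LPW} for prime $L$ and to \cite{Mal} in general. Fix such a $c$, and let $V_\Gamma$ be the span of the $g_\lambda$ with $\lambda\in\Gamma$.

Take disjoint index sets $P=\{p,q\}$, $E$, $B_p$, $B_q$ of size $2$ and $B_0$ of size $L-5$. Let $B=B_0\cup B_p\cup B_q$, choose $B_1\subset B$ of size $L-3$, and put
\[
\Gamma_p=P\cup B_0\cup B_p,\qquad\Gamma_q=P\cup B_0\cup B_q .
\]
Let $\Lambda$ be the smallest pattern containing $\{p\}\times\Gamma_p$, $\{q\}\times\Gamma_q$ and $E\times(E\cup B_1)$. We first show that
\begin{equation}\label{eq:criterion}
c\text{ resolves }\Lambda\quad\Longleftrightarrow\quad V_E\cap V_{\Gamma_p}\cap V_{\Gamma_q}=0 .
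\end{equation}

The $L+1$ vectors indexed by $P\cup E\cup B_1$ satisfy one linear relation up to scale, and all its coefficients are nonzero. Write it as
\[
y:=y_pg_p+y_qg_q=\sum_{\lambda\in E\cup B_1}r_\lambda g_\lambda .
\]
If $v\ne0$ lies in the triple intersection, then $yv^*$ has one expansion over the rows $p,q$ of $\Lambda$ and another over $(E\cup B_1)\times E$. So $c$ does not resolve $\Lambda$.

Conversely, let the intersection be zero, and suppose that $\sum_\Lambda X_{\lambda\lambda'}g_\lambda g_{\lambda'}^*=0$. Modulo $V_{P\cup E}$ in both factors, only the diagonal terms on $B$ remain. In this quotient any $L-4$ of the $g_\lambda$, $\lambda\in B$, are independent. Given $\lambda\in B$, split the other $L-2$ indices of $B$ into two sets of size at most $L-5$, which is possible since $L\ge8$. Apply in the two factors functionals that annihilate these two sets but not $g_\lambda$. This gives $X_{\lambda\lambda}=0$.

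Next reduce modulo $V_P$ in both factors. The restriction of $X$ to $(E\cup B_1)^2$ must have the form $r\beta^*+\beta'r^*$. It vanishes on $B_1\times B_1$, so after changing $\beta$ and $\beta'$ by compensating multiples of $r$ we may take both to be supported on $E$. The whole relation now reads
\[
yv^*+v'y^*+g_p\xi_p^*+g_q\xi_q^*+\xi_p'g_p^*+\xi_q'g_q^*=0,
\]
where $v,v'\in V_E$, $\xi_i\in V_{\Gamma_i}$ and $\xi_i'\in V_{\Gamma_i\setminus P}$ for $i=p,q$. Reducing the left factor modulo $V_P$ gives $\xi_i'+\overline{y_i}v'\in V_P$. So $v'$ lies in the triple intersection, whence $v'=0$ and $\xi_p'=\xi_q'=0$. What remains gives $\xi_i+\overline{y_i}v=0$, and in the same way $v=\xi_p=\xi_q=0$. Thus $X=0$, which proves \eqref{eq:criterion}.

Now choose $P\cup B_0=\{(0,n):3\le n\le L-1\}$ and
\[
B_p=\{(0,0),(1,0)\},\qquad B_q=\{(0,1),(1,-1)\},\qquad E=\{(0,2),(1,-2)\}.
\]
Expand $Tc=\sum_j\gamma_jM^jc$. All $\gamma_j$ are nonzero, and $M^{-n}Tc=\sum_j\gamma_{j+n}M^jc$. Let
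\[
u=\gamma_3^{-1}c+\gamma_2^{-1}Mc+\gamma_1^{-1}M^2c .
\]
Modulo $V_{P\cup B_0}$, the three vectors
\[
u-\frac{Tc}{\gamma_1\gamma_2},\qquad u-\frac{M^{-1}Tc}{\gamma_1\gamma_3},\qquad u-\frac{M^{-2}Tc}{\gamma_2\gamma_3}
\]
are multiples of $c$, $Mc$ and $M^2c$ respectively. Hence $u$ lies in $V_{\Gamma_p}$, in $V_{\Gamma_q}$ and in $V_E+V_{P\cup B_0}$, but not in $V_{P\cup B_0}$. The triple intersection in \eqref{eq:criterion} is therefore nonzero. This holds for almost every $c$, so by Lemma~\ref{lem:basic}(a) the pattern is not $L$-permissible.

Finally, keep $c$ and all the sets except $E$. The space $V_{\Gamma_p}\cap V_{\Gamma_q}$ has codimension $2$. The $L^2-L-1$ vectors $g_\lambda$ with $\lambda\notin P\cup B$ span $\C^L$, so two of them are independent modulo this space. Take their indices as $E$. By \eqref{eq:criterion}, the new pattern is $L$-permissible, and it is homologous to the old one.
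\end{proof}

\section{Conclusion}

Stable identification near a compact support set $U$ is decided by the single number $\rho(U)$, and whenever it is possible, generic periodic delta trains achieve it. For sets of height less than $1/2$ the criterion is the volume condition $\mu(U)<1$, in direct analogy with the area condition of Kailath and Bello. The shape of $U$ matters only when some scatterer is correlated with a set of area at least $1/2$.

Some questions remain. When $2h(U)>\sqrt{\mu(U)}$, we have a closed formula for $\rho(U)$ only for uncorrelated clusters, and otherwise its value within a factor of two. The underlying finite problem of describing $d(\Lambda)$ combinatorially is a case of the open problem on generic tensor products discussed in \cite{BDGGL,BCDZ}. We also do not decide whether $\StOPW(U)$ itself, without a neighborhood, is stably identifiable in borderline cases such as $\rho(U)=1$. Finally, our proofs give no bound on the mesh $\eps$ in Theorem~\ref{thm:main} or on the stability constants.

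\end{document}
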